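\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}

\title[A short proof of local propagation]{A short proof of the local propagation of singularities for weak KAM solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F21, 35A21, 49L25, 26B25, 37J51}
\keywords{Semiconcave functions, singularities, weak KAM theory, Jacobi metric.}

\begin{document}
\maketitle

\begin{abstract}
Cannarsa, Cheng and Zhang proved that, for a mechanical system on the $n$-torus at supercritical energy, every singular point of a weak KAM solution is the origin of a Lipschitz arc of singular points with nonzero initial velocity. We give a short, self-contained proof. First, a shortest geodesic from the point to one of its integer translates exhibits a momentum on the energy surface which is not a supergradient. Then, the arc is obtained by projecting a half-line onto a convex set. Propagation for barrier functions follows.
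\end{abstract}

\section{Introduction}

On the torus $\T^n=\R^n/\Z^n$, consider the mechanical Hamiltonian
\begin{equation*}
H(x,p)=\frac12\langle A(x)p,p\rangle+V(x),
\end{equation*}
where $A$ and $V$ are smooth and $\Z^n$-periodic, and the matrix $A(x)$ is symmetric and positive definite. Given $c\in\R^n$, the equation
\begin{equation}\label{HJ}
H\big(x,c+Du(x)\big)=\alpha(c)
\end{equation}
has periodic viscosity solutions for exactly one value $\alpha(c)$ of the right-hand side. These are the weak KAM solutions, and they are semiconcave (see \cite{Fathi,Rifford}). We fix one of them, $u_c$, and work on $\R^n$ with
\begin{equation}\label{v}
v(x)=u_c(x)+\langle c,x\rangle .
\end{equation}
The functions $u_c$ and $v$ have the same points of nondifferentiability, called singular points. The question is whether such a point $x_0$ must lie on a curve of singular points.

Albano and Cannarsa gave two sufficient conditions in terms of the superdifferential $D^+v(x_0)$. The first \cite{AC99} applies to any semiconcave function, and asks that some boundary point of $D^+v(x_0)$ not be a limit of nearby gradients. The second \cite{AC02} (see also \cite{Yu,CY}) reads $0\notin D^+v(x_0)$ in our setting, and yields a nonconstant singular generalized characteristic. Singular characteristics were later constructed for all positive times \cite{CC17} and used to study the topology of the singular set \cite{CCF}. However, the one issuing from $x_0$ is constant if $0\in D^+v(x_0)$.

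In the supercritical case
\begin{equation}\label{energy}
\alpha(c)>\max_{\T^n}V,
\end{equation}
Cannarsa, Cheng and Zhang \cite[Theorem~3.10]{CCZ} showed that no condition on $x_0$ is needed: from every singular point there starts a Lipschitz arc of singular points with nonzero initial velocity. This answered a question of Cannarsa and Yu \cite{CY}. Their proof verifies the criterion of \cite{AC99}, and the difficulty is to rule out that $D^+v(x_0)$ is the whole ellipsoid $\{p:H(x_0,p)\leqslant\alpha(c)\}$. To do so, they transport the boundary of the ellipsoid by the backward Hamiltonian flow and obtain a topological sphere. A contradiction then comes from the Jordan--Brouwer theorem, an extension of a result of \cite{CY} on spheres that meet the singular set, $C^{1,1}$ regularity inside the sphere, and uniqueness and escape estimates for generalized characteristics. The survey \cite{CC21} refers to this topological argument for the result, and we know of no other proof.

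Here we prove the same theorem (Theorem~\ref{main}) with none of these tools. In the Jacobi metric, \eqref{HJ} is the eikonal equation, so $v$ decreases at unit rate, forever, along the geodesic determined by any limit of gradients. But $x_0$ has an integer translate $x_0+k$, $k\neq0$, with $v(x_0+k)\geqslant v(x_0)$. A geodesic from $x_0$ to $x_0+k$ therefore singles out a point of the ellipsoid which is missing from $D^+v(x_0)$. This observation replaces the whole topological argument. We do not quote \cite{AC99} for the arc either: we obtain it as the nearest-point projection of a half-line onto a convex epigraph, which makes Lipschitz continuity automatic.

The strategy of looking for a suitable boundary point of $D^+v(x_0)$ is that of \cite{AC99,CCZ}. Our two lemmas are also known in substance, and their sources are given where they are stated. What we add is the choice of the geodesic and the short construction of the arc.

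Section~2 lists the textbook facts that we use. Section~3 contains the proof, and Section~4 the consequence for barrier functions.

\section{Preliminaries}

\subsection{Semiconcave functions}
A function $w:\R^n\to\R$ is \emph{semiconcave} with constant $C$ if $\frac C2|x|^2-w(x)$ is convex. Since $\T^n$ is compact, a periodic function which is locally semiconcave (with linear modulus) is semiconcave on all of $\R^n$. The \emph{superdifferential} $D^+w(x)$ consists of the $p\in\R^n$ such that
\[
w(y)\leqslant w(x)+\langle p,y-x\rangle+o(|y-x|)\qquad\text{as }y\to x .
\]
We write $\Sigma_w$ for the set where $w$ is not differentiable. The set $D^*w(x)$ of \emph{reachable gradients} consists of all limits of $Dw(x_j)$ with $x_j\notin\Sigma_w$ and $x_j\to x$. The following facts can be found in \cite[Chapters~2 and~3]{CS}.

\begin{Pro}\label{sc}
Let $w$ be semiconcave with constant $C$. Then $w$ is locally Lipschitz and, for every $x\in\R^n$:
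\begin{enumerate}
\item[(a)] $D^+w(x)$ is nonempty and compact, it is the convex hull of $D^*w(x)$, and it is a singleton if and only if $x\notin\Sigma_w$;
\item[(b)] $w(y)\leqslant w(x)+\langle p,y-x\rangle+\frac C2|y-x|^2$ for all $p\in D^+w(x)$ and $y\in\R^n$;
\item[(c)] $w(x+t\theta)=w(x)+t\min_{q\in D^+w(x)}\langle q,\theta\rangle+o(t)$ as $t\to0^+$, for all $\theta\in\R^n$.
\end{enumerate}
\end{Pro}

\subsection{Hamilton--Jacobi equations and the Jacobi metric}
By a \emph{semiconcave solution} of \eqref{HJ} we mean a semiconcave function that satisfies the equation wherever it is differentiable. Weak KAM solutions have this property. Under condition \eqref{energy}, set
\[
G(x)=\frac{A(x)}{2(\alpha(c)-V(x))},\qquad \|p\|_x=\langle G(x)p,p\rangle^{1/2},
\]
so that $H(x,p)=\alpha(c)$ if and only if $\|p\|_x=1$. The \emph{Jacobi metric} is the Riemannian metric on $\R^n$ with matrix $G(x)^{-1}$, and $d$ denotes its distance. It is periodic, hence complete. By the Hopf--Rinow theorem \cite[Chapter~7]{doCarmo}, closed balls are compact, geodesics are defined for all times, and any two points are joined by a minimizing geodesic.

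For $\|p\|_x=1$, let $\gamma_{x,p}$ be the geodesic with
\[
\gamma_{x,p}(0)=x,\qquad \dot\gamma_{x,p}(0)=-G(x)p .
\]
These are exactly the unit speed geodesics from $x$, and they depend continuously on $(x,p)$.

\subsection{Facts from convex analysis}\label{convex}
A nonempty closed convex subset $F$ of a Euclidean space has a supporting hyperplane at each boundary point. Every point $z$ of the space has a unique nearest point $Pz$ in $F$. The map $P$ is $1$-Lipschitz, and $\langle z-Pz,z'-Pz\rangle\leqslant0$ for all $z'\in F$. See \cite[Chapter~A]{HL}.

\section{Propagation of singularities for weak KAM solutions}

Assume \eqref{energy}, let $u_c$ be a periodic semiconcave solution of \eqref{HJ}, and define $v$ by \eqref{v}. Then $v$ is semiconcave, $\Sigma_v=\Sigma_{u_c}$, and $\|Dv(x)\|_x=1$ for $x\notin\Sigma_v$. Taking limits and convex combinations, we get
\begin{equation}\label{unit}
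\|p\|_x=1\ \text{ for } p\in D^*v(x),\qquad \|p\|_x\leqslant1\ \text{ for } p\in D^+v(x).
\end{equation}

\subsection{Calibrated geodesics}
Let $\|p\|_x=1$. By Proposition~\ref{sc}(c), the right derivative of the locally Lipschitz function $v\circ\gamma_{x,p}$ at $0$ is
\[
\sigma(x,p)=-\max_{q\in D^+v(x)}\langle G(x)q,p\rangle .
\]
By \eqref{unit} and the Cauchy--Schwarz inequality, $|\sigma(x,p)|\leqslant1$ and
\begin{equation}\label{slope}
\sigma(x,p)=-1\iff p\in D^+v(x).
\end{equation}
Integrating the bound on $\sigma$ along minimizing geodesics shows that $v$ is $1$-Lipschitz for $d$.

The next lemma is the standard link between reachable gradients and calibrated curves (see \cite{Fathi,Rifford}). We include a proof for completeness.

\begin{Lem}\label{ray}
If $p\in D^*v(x)$, then $v(\gamma_{x,p}(r))=v(x)-r$ for all $r>0$.
\end{Lem}

\begin{proof}
By continuity in $(x,p)$, we may assume that $x\notin\Sigma_v$ and $p=Dv(x)$. Let $B=\{y:d(x,y)\leqslant r\}$. Given $\lambda\in(0,1)$, let $y$ minimize $v+\lambda d(x,\cdot)$ on $B$, and pick $q\in D^*v(y)$. Along $\gamma_{y,q}$, the function $v$ has initial slope $-1$ by \eqref{slope}, while $\lambda d(x,\cdot)$ grows at rate at most $\lambda$. So $y$ is not interior to $B$. Hence $d(x,y)=r$ and $v(y)+\lambda r\leqslant v(x)$.

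Letting $\lambda\to1$, we find $z\in B$ with $v(z)\leqslant v(x)-r$. Since $v$ is $1$-Lipschitz, $d(x,z)=r$ and $v(\gamma_{x,p'}(s))=v(x)-s$ for $0\leqslant s\leqslant r$, where $\gamma_{x,p'}$ is a minimizing geodesic from $x$ to $z$. By \eqref{slope}, $p'\in D^+v(x)=\{p\}$.
\end{proof}

\subsection{Lipschitz arcs}
The following lemma is the substance of the propagation principle of Albano and Cannarsa \cite{AC99}, who construct the arc by maximizing a family of quadratically penalized functions. We use a projection instead. The idea of parametrizing subgradients by a nonexpansive map goes back to Minty \cite{Minty}.

\begin{Lem}\label{arc}
Let $w:\R^n\to\R$ be semiconcave and let $p$ be a boundary point of $D^+w(x_0)$. There are a Lipschitz arc $\x:[0,\infty)\to\R^n$ and vectors $p(t)\in D^+w(\x(t))$, $t>0$, such that
\[
\x(0)=x_0,\qquad |\dot\x^+(0)|=1,\qquad \lim_{t\to0^+}p(t)=p .
\]
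\end{Lem}

\begin{proof}
We may take $x_0=0$. A supporting hyperplane at $p$ gives a unit vector $\theta$ with $\langle p,\theta\rangle=\min_{q\in D^+w(0)}\langle q,\theta\rangle$. With $C$ a semiconcavity constant for $w$, the function
\[
f(x)=w(0)+\langle p,x\rangle+\tfrac C2|x|^2-w(x)
\]
is convex. By Proposition~\ref{sc}(b) and (c), $f\geqslant0=f(0)$ and $f(t\theta)=o(t)$ as $t\to0^+$.

For $t\geqslant0$, let $(\x(t),h(t))$ be the point of the epigraph $\{(x,h):h\geqslant f(x)\}$ nearest to $(t\theta,-t)$. Then $\x(0)=0$, and $\x$ is Lipschitz because the projection is. Since $h(t)\geqslant0$, comparison with the point $(t\theta,f(t\theta))$ gives
\[
|\x(t)-t\theta|^2+t^2\leqslant\big(t+f(t\theta)\big)^2=t^2+o(t^2).
\]
Thus $\x(t)=t\theta+o(t)$, that is, $\dot\x^+(0)=\theta$. It also follows that
\[
\eta(t):=\frac{t\theta-\x(t)}{t+h(t)}\longrightarrow0\qquad\text{as }t\to0^+ .
\]
For $t>0$, the inequality of Section~\ref{convex} with $z'=(x,f(x))$ reads
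\[
f(x)\geqslant h(t)+\langle\eta(t),x-\x(t)\rangle\qquad\forall x\in\R^n .
\]
As $h(t)\geqslant f(\x(t))$, the vector $\eta(t)$ is a subgradient of $f$ at $\x(t)$. Therefore $p(t):=p+C\x(t)-\eta(t)$ belongs to $D^+w(\x(t))$, and $p(t)\to p$.
\end{proof}

\subsection{Local propagation of singularities}

\begin{The}[Cannarsa, Cheng and Zhang]\label{main}
Assume \eqref{energy}, and let $u_c$ be a $\Z^n$-periodic semiconcave solution of \eqref{HJ}. For every $x_0\in\Sigma_{u_c}$ there are $\tau>0$ and a Lipschitz arc $\x:[0,\tau)\to\Sigma_{u_c}$ with $\x(0)=x_0$ and $\dot\x^+(0)\neq0$.
\end{The}

\begin{proof}
Choose $k\in\Z^n\setminus\{0\}$ with $\langle c,k\rangle\geqslant0$, so that $v(x_0+k)\geqslant v(x_0)$. Join $x_0$ to $x_0+k$ by a geodesic:
\[
x_0+k=\gamma_{x_0,p_1}(r),\qquad r>0,\quad \|p_1\|_{x_0}=1 .
\]
By Lemma~\ref{ray}, $p_1\notin D^*v(x_0)$. The unit ball of $\|\cdot\|_{x_0}$ is strictly convex, so $p_1$ is not a convex combination of other unit vectors. Hence $p_1\notin D^+v(x_0)$.

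Since $x_0$ is singular, $D^+v(x_0)$ contains two distinct points, and their midpoint $p_0$ satisfies $\|p_0\|_{x_0}<1$. The segment from $p_0$ to $p_1$ leaves the compact convex set $D^+v(x_0)$ at a boundary point $p\neq p_1$, and so $\|p\|_{x_0}<1$.

Apply Lemma~\ref{arc} to $v$ and $p$. For all small $t>0$, the vector $p(t)\in D^+v(\x(t))$ satisfies $\|p(t)\|_{\x(t)}<1$. At a point $x$ of differentiability, the only element of $D^+v(x)$ has norm $1$. Therefore $\x(t)\in\Sigma_v=\Sigma_{u_c}$.
\end{proof}

\section{Applications to weak KAM theory}

When there is a single Aubry class, Mather's barrier function \cite{Mather} has the form $B^*_c=u_c^--u_c^+$ for a conjugate pair of weak KAM solutions (see \cite[Section~4]{CCZ}). Here $u_c^-$ and $-u_c^+$ are periodic and semiconcave, and both $u_c^\pm$ satisfy \eqref{HJ} wherever they are differentiable. As in \cite[Theorem~4.2]{CCZ}, the propagation result passes to such differences.

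\begin{Cor}
Assume \eqref{energy}, and let $B=u_c^--u_c^+$ with $u_c^\pm$ as above. For every $x_0\in\Sigma_B$ there are $\tau>0$ and a Lipschitz arc $\x:[0,\tau)\to\Sigma_B$ with $\x(0)=x_0$ and $\dot\x^+(0)\neq0$.
\end{Cor}

\begin{proof}
Put $w=-u_c^+$. Since $D^+u_c^-(x)+D^+w(x)\subset D^+B(x)$, the function $B$ is differentiable at $x$ if and only if $u_c^-$ and $w$ both are. So $\Sigma_B=\Sigma_{u_c^-}\cup\Sigma_w$. Because $H$ is even in $p$, we have $\alpha(-c)=\alpha(c)$, and $w$ is a semiconcave solution of \eqref{HJ} with $-c$ in place of $c$. Apply Theorem~\ref{main} to whichever of $u_c^-$ and $w$ is singular at $x_0$.
\end{proof}

\end{document}
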